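\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\Op}{\mathcal L}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\un}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\uf}{\underline f}
\newcommand{\mc}{\mathfrak c}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title[Poisson boundary of kinetic Brownian motion]{The Poisson boundary of kinetic Brownian motion on arbitrary rotationally invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

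\begin{document}

\begin{abstract}
We study the long time behaviour of kinetic Brownian motion for a metric $dr^2+f(r)^2d\theta^2$, with no assumption on the smooth warping function $f$. We prove that the Poisson boundary is the sphere of limit directions if the angle converges, and is trivial otherwise. We also give a necessary and sufficient integral test for transience. When $f'/f$ is bounded on one side, the angle converges exactly when it does for Brownian motion. This replaces the sufficient condition of Angst, Bailleul and Tardif by an optimal one, and disproves their conjecture that their condition is necessary. For general $f$ the Brownian criterion fails in both directions, and in dimension at least six the Poisson boundary can depend on the size of the noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and related works}

Kinetic Brownian motion describes a particle that travels at unit speed on a Riemannian manifold, while its direction performs a Brownian motion of intensity $\sigma$. Angst, Bailleul and Tardif \cite{ABT} showed that it approximates Brownian motion for large $\sigma$; see also \cite{Li}. They also asked which features of its asymptotic behaviour are those of Brownian motion when $\sigma$ is fixed. For a metric $dr^2+f(r)^2d\theta^2$ in dimension $d\geq3$, they proved \cite[Theorem 3.2.7]{ABT} that the Poisson boundary is generated by a limit angle $\theta_\infty$, provided $f$ is log-concave and
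\begin{equation}\label{EqABT}
\int_1^\infty f^{d-2}(r)\int_r^\infty f^{1-d}(s)\,ds\,dr<\infty .
\end{equation}
They conjectured that \eqref{EqABT} is necessary for the convergence of the angle. The Brownian criterion, due to March \cite{March}, has $d-3$ in place of $d-2$. They also decided transience when the curvature has a sign or $f$ is log-concave, and they treated the hyperbolic plane.

Later works on the long time behaviour deal with convergence to equilibrium \cite{BT,RT} and with the Euclidean plane, where gradient bounds and a Liouville theorem are obtained in \cite{ABBF}. We know of no improvement of the above results on rotationally invariant manifolds.

In this work we identify the Poisson boundary for every warping function, every $d\geq2$ and every $\sigma>0$. March's criterion turns out to be the right one in a large class, which contains all monotone and all log-concave functions. Outside this class the finite speed of the particle matters. A thin neck slows it down however short the neck is, and a thin bulge traps it.

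We borrow from \cite{ABT} the polar decomposition of the process and the idea that radial paths must cross in the phase plane. Our test functions are kinetic versions of the cutsets of Nash-Williams \cite{NW} and the flows of Lyons \cite{Lyons}. Related variational principles for non-reversible and kinetic processes are found in \cite{GL,AAMN,Ramil}. The Peter--Weyl theorem takes the place of the d\'evissage method \cite{AT}, and allows us to treat divergent angles as well.

The results are stated in Section \ref{SecResults}, and Section \ref{SecPolar} collects computations in polar coordinates. The radial and angular components are studied in Sections \ref{SecRadial} and \ref{SecAngular}, and the Poisson boundary in Section \ref{SecPoisson}. Section \ref{SecExamples} contains the counterexamples. Two arguments specific to surfaces are given in Appendix \ref{AppSurfaces}.

\smallskip
The following \textbf{notations} are used in the whole article.
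\begin{itemize}
\item $\mcM$ is $\R^d$, $d\geq2$, with a smooth metric $dr^2+f(r)^2d\theta^2$. We do not assume that $f$ tends to infinity. We set $n=d-1$ and $\kappa=\sigma^2/2>0$.
\item On $T^1\mcM$, $X$ is the geodesic vector field, and $\nabla$ and $\Delta$ are the gradient and Laplacian \emph{along the fibres}. The mean of $u$ over a fibre is $\langle u\rangle$.
\item $\phi\in[0,\pi]$ is the angle between the velocity and $\partial_r$. A function is \emph{radial} if it depends only on $(r,\phi)$. We set
\[
p=\cos\phi=\dot r,\qquad J=f(r)\sin\phi,\qquad \tau(r)=\int_1^rf^2,\qquad R(r)=\int_r^\infty f^{-n}.
\]
\item The Liouville measure $\mu$ is normalized so that $\int u\,d\mu=\int f^n\langle u\rangle\,dr$ for radial $u$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\mu$. The positive constants $c,C$ change from line to line.
\end{itemize}

\subsection{Definition and first properties}

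\begin{defi}
\textbf{Kinetic Brownian motion} is the diffusion $(z_t)_{t\geq0}$ on $T^1\mcM$ with generator $\Op=X+\kappa\Delta$. Its semigroup is denoted by $P_t$, and the polar coordinates of its position by $(r_t,\theta_t)$.
\end{defi}

The process does not explode. The measure $\mu$ is invariant, and the adjoint of $P_t$ is its conjugate by the reversal of the velocity. By H\"ormander's theorem, $\Op$ is hypoelliptic and $P_t$ has smooth densities. By the support theorem, every non-empty open set is reached with positive probability from every point. In particular, \emph{a bounded non-negative harmonic function that vanishes at one point vanishes everywhere}. Bounded harmonic functions correspond to bounded invariant random variables through $h\mapsto\lim h(z_t)$. The \emph{Poisson boundary} is the invariant sigma field.

For a non-zero smooth function $q\geq0$ with compact support, and $\ep\geq 0$, we set
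\[
G_\ep=\int_0^\infty e^{-\ep t}P_tq\,dt,\qquad u_q(z)=\EE_z\Big[e^{-\int_0^\infty q(z_t)dt}\Big],\qquad \mc(q)=\int q\,u_q\,d\mu .
\]
The next dichotomy is classical, see \cite{Kliemann}.

\begin{lemma}\label{LemDicho}
Either the process is \textbf{recurrent}, that is, it almost surely visits every non-empty open set at arbitrarily large times, or it is \textbf{transient}, that is, $r_t\to\infty$ almost surely. In the first case $G_0\equiv\infty$ and bounded harmonic functions are constant. In the second case $G_0$ is bounded, $u_q$ is smooth and positive, and
\begin{equation}\label{EqUq}
\Op u_q=qu_q,\qquad \kappa\|\nabla u_q\|_2^2\leq\mc(q).
\end{equation}
Moreover, let $\ep>0$ and let $\Psi\in C^1[0,\infty)$ be convex or concave, smooth on $(0,\infty)$, with $\Psi(0)=0$. Then, in both cases,
\begin{equation}\label{EqEnergy}
\kappa\int\Psi''(G_\ep)|\nabla G_\ep|^2d\mu=\int\Psi'(G_\ep)(q-\ep G_\ep)\,d\mu .
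\end{equation}
\end{lemma}

\begin{proof}
For $\ep>0$, $G_\ep$ is smooth, positive and bounded, with $\Op G_\ep=\ep G_\ep-q$ and $\ep\int G_\ep\,d\mu=\int q\,d\mu$. Integrate $\Op\Psi(G_\ep)$ against a cutoff $\chi(r/N)$. As $|X\chi(r/N)|\leq C/N$, we get \eqref{EqEnergy} in the limit. In particular $\kappa\|\nabla G_\ep\|_2^2\leq\int qG_\ep\,d\mu$, and this passes to $\ep=0$ if $G_0$ is bounded.

For each compact set there is $T$ such that $\PP_z(\int_0^Tq\geq1/T)$ is bounded below on it. So the events $\{\int_0^\infty q=\infty\}$ and $\{r_t\not\to\infty\}$ agree almost surely. Their probability $h(z)$ is harmonic, and $h(z_t)\to1$ on them. If $h\not\equiv0$, then $h=1$ at some point of the support of $q$. Hence $h\equiv1$, and the process is recurrent. Bounded harmonic functions converge along paths, so they are then constant.

If $h\equiv0$, then $u_q>0$, and $u_q$ is continuous since $|u_q-P_tu_q|\leq t\|q\|_\infty$. The Markov property gives $1-u_q=\int_0^\infty P_t(qu_q)dt$. So $G_0$ is bounded and $\Op u_q=qu_q$. The energy bound applied to $qu_q$ in place of $q$ completes \eqref{EqUq}.
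\end{proof}

\section{Statement of the results}\label{SecResults}

\subsection{Classical Brownian motion}

Brownian motion on $\mcM$ is transient if and only if $R(1)<\infty$. By \cite{March}, its angle converges if and only if
\[
\mcI(f):=\int_1^\infty f^{d-3}(r)\int_r^\infty f^{1-d}(s)\,ds\,dr<\infty .
\]
Its Poisson boundary is then generated by the limit angle, and it is trivial otherwise.

\subsection{Kinetic Brownian motion}

Our first two theorems make no assumption on $f$.

\begin{theo}[Poisson boundary]\label{ThmPoisson}
One of the following two statements holds, the same for all starting points.
\begin{enumerate}
\item Almost surely $\theta_t$ has no limit, and the Poisson boundary is trivial.
\item Almost surely $\theta_t$ has a limit $\theta_\infty$, whose law is equivalent to Lebesgue measure. The map $\Phi\mapsto\EE_{\cdot}[\Phi(\theta_\infty)]$ is a bijection from $L^\infty(\bbS^{d-1})$ onto the bounded harmonic functions.
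\end{enumerate}
For $d=2$, case (2) occurs if and only if the process is transient. For $d\geq3$, it occurs if and only if the process is transient and, when started with $J>0$, it satisfies almost surely
\[
V_\infty:=\iint_{0<s<t}\frac{\sqrt{1-\dot r_s^2}}{f(r_s)}\,\frac{\sqrt{1-\dot r_t^2}}{f(r_t)}\,\exp\Big(-\frac{(d-2)\sigma^2}{2}\int_s^t\frac{du}{1-\dot r_u^2}\Big)ds\,dt<\infty .
\]
\end{theo}

\begin{theo}[Transience]\label{ThmTransience}
Set $\hat f(r)^2=\inf_{s\geq1}\big\{f(s)^2+\big|\int_r^sf^2\big|\big\}$. Whatever $\sigma>0$, kinetic Brownian motion is transient if and only if
\[
\int_1^\infty\frac{f(r)^2}{\hat f(r)^{d+1}}\,dr<\infty .
\]
\end{theo}

Since $\hat f\leq f$, this condition implies that Brownian motion is transient. For surfaces, the two theorems together give an explicit description of the Poisson boundary for every $f$.

\begin{defi}
The function $f$ is \textbf{tame} if $cf_0\leq f\leq Cf_0$ on $[1,\infty)$, for some $C^1$ function $f_0$ such that $f_0'/f_0$ is bounded above or bounded below.
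\end{defi}

Non-decreasing functions and log-concave functions are tame. So are the warping functions of Cartan--Hadamard manifolds, and of manifolds whose radial curvature is bounded below.

\begin{theo}[Sharp criterion]\label{ThmTame}
Let $f$ be tame, $d\geq2$ and $\sigma>0$. Kinetic Brownian motion is transient if and only if $R(1)<\infty$. Its angle converges if and only if $\mcI(f)<\infty$. It therefore has the same Poisson boundary as Brownian motion.
\end{theo}

If $f(r)=r^b$ for large $r$, the angle converges exactly when $b>1$, whereas \eqref{EqABT} requires $b>2$. The conjecture of \cite{ABT} is thus false. One would like Theorem \ref{ThmTame} to hold for every $f$. It does not.

\begin{theo}[Counterexamples]\label{ThmExamples}
\leavevmode
\begin{enumerate}
\item For $d\geq2$, there is $f$ tending to infinity, with $\mcI(f)<\infty$, such that the process is recurrent for all $\sigma$.
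\item For $3\leq d\leq5$ and any $\sigma>0$, there is $f$ with $\mcI(f)=\infty$ such that the angle converges.
\item For $d\geq6$, there is $f$ with $\mcI(f)=\infty$ such that the process is transient for all $\sigma$, and its Poisson boundary is $\bbS^{d-1}$ for small $\sigma$ and trivial for large $\sigma$.
\end{enumerate}
\end{theo}

\begin{remark}
For $d\geq3$ and $f$ not tame, our criterion for the convergence of the angle involves the radial diffusion, and is not an explicit integral of $f$. By point (3), no criterion depending on $f$ alone exists for $d\geq6$. We do not know whether one exists for $3\leq d\leq5$.
\end{remark}

\section{The process in polar coordinates}\label{SecPolar}

The pair $(r_t,\phi_t)$ is a diffusion. We have $Xr=p$, $X\tau=f^2p$ and $XJ=0$, and the fibre mean of a radial function is $c_n\int_0^\pi u\sin^{n-1}\phi\,d\phi$. For radial $u$ and $\lambda>0$,
\begin{equation}\label{EqFlux}
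\big(f^n\langle pu\rangle\big)'=f^n\langle Xu\rangle,\qquad f^n\langle\un_{J\leq\lambda}\rangle\leq C\lambda^n .
\end{equation}
On each of the sets $\{\pm p>0\}$ we can use $(\tau,J)$ as coordinates. There $d\mu=c_nJ^{n-1}|p|^{-1}dJ\,dr$. Viewing $u$ as a function of $y\in\R^n$ through $J=|y|$, we find
\begin{equation}\label{EqGen}
f^{-2}\Op u=p\,\partial_\tau u+\kappa\Big(p^2\partial_J^2u+\frac{np^2-1}{J}\partial_Ju\Big)
=|p|\Big(\pm\partial_\tau u+\kappa\operatorname{div}_y\big(|p|\operatorname{grad}_yu\big)\Big).
\end{equation}
The first expression is valid on all of $\{J>0\}$ for functions of $(\tau,J)$. The second is uniformly parabolic where $J\leq\frac34f$, however irregular $f$ may be. We will use three classical facts about $\mathcal D=\partial_\tau+\kappa\operatorname{div}(a\operatorname{grad})$, where $a(\tau,y)\in[\frac12,1]$. Let $Q_1,Q_2$ be compact cylinders inside a given open cylinder, with $\tau$ strictly smaller on $Q_1$ than on $Q_2$, and let $u\geq0$. The constants below do not depend on $a$.
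\begin{itemize}
\item If $\mathcal Du=0$, then $\sup_{Q_2}u\leq C\inf_{Q_1}u$ \cite{Moser}.
\item If $\mathcal Du\leq0$, then $\int_{Q_2}u\leq C\inf_{Q_1}u$ \cite{Trudinger}.
\item On $\R^n$, the transition density over a duration $s/\kappa$ has upper and lower bounds of the form $Cs^{-n/2}e^{-C'|y-y'|^2/s}$, with constants depending only on $n$ \cite{Aronson}.
\end{itemize}

\begin{lemma}\label{LemIBP}
Let $\psi$ be smooth, supported in $[0,2]$, with $\int\psi(x)x^{n-1}dx=0$. For smooth radial $u$ and $\lambda>0$,
\[
\big|\big\langle u\,p\,\psi(J/\lambda)\big\rangle\big|\leq C_\psi\frac\lambda f\,\big\langle|\nabla u|\un_{J\leq2\lambda}\big\rangle .
\]
If $\psi$ is supported in $[0,\frac12]$ and $\lambda\leq f$, the same bound holds with $|p|$ in place of $p$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=\int_0^x\psi(s)s^{n-1}ds$, so that $|\Psi(x)|\leq Cx^n\un_{x\leq2}$. Then $p\,\psi(J/\lambda)\sin^{n-1}\phi$ is the derivative in $\phi$ of $(\lambda/f)^n\Psi(J/\lambda)$. This function is bounded by $C\sin^n\phi\,\un_{J\leq2\lambda}$, and $\sin\phi\leq2\lambda/f$ on its support. Integrate by parts. In the second case the function vanishes at $\phi=\pi/2$, so we can integrate by parts on each hemisphere.
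\end{proof}

Suppose now that $d\geq3$. Then $\Op\log J\geq-\kappa$ by \eqref{EqGen}. As $J_t$ is bounded on bounded time intervals, it stays positive if $J_0>0$. We always start from such a point, which is no restriction since $P_t$ has densities. Let $\omega_t=\dot\theta_t/|\dot\theta_t|$ and
\[
\alpha=\frac{\sin\phi}{f}=\frac J{f^2},\qquad\beta=\frac{\kappa(n-1)}{\sin^2\phi}\geq\kappa .
\]
As in \cite[Section 3.3]{ABT},
\begin{equation}\label{EqAngle}
d\theta_t=\alpha_t\omega_t\,dt,\qquad d\omega_t=-\alpha_t\theta_t\,dt-\beta_t\omega_t\,dt+\frac{\sigma}{\sin\phi_t}\Pi_t\,dW_t .
\end{equation}
Here $\Pi_t$ is the orthogonal projection on $\{\theta_t,\omega_t\}^\perp$, and $W$ is a Brownian motion in $\R^d$ independent of the radial process.

\section{Asymptotics of the radial components}\label{SecRadial}

A finite or infinite sequence $a_1<a_2<\cdots$ is \textbf{separated} if $\tau(a_{j+1})-\tau(a_j)\geq f(a_j)^2$ for all $j$. For $a\geq1$ we define the \textbf{kinetic resistance}
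\[
\mcR(a)=\sup\Big\{\sum_jf(a_j)^{-n}\ ;\ (a_j)\text{ separated},\ a_1\geq a\Big\}\ \geq\ \sup_{[a,\infty)}f^{-n}.
\]
We let $\hat f_a$ be defined on $[a,\infty)$ like $\hat f$, with the infimum taken over $s\geq a$.

\subsection{Cutsets}

\begin{prop}\label{PropCut}
Suppose that the process is transient, and that $q$ is radial and supported in $\{r\leq a\}$. Then $\mc(q)\,\mcR(a)\leq C(d,\kappa)$.
\end{prop}

\begin{proof}
Write $u=u_q$ and $\mc=\mc(q)>0$. By \eqref{EqUq} and \eqref{EqFlux}, $\mc=f^n\langle pu\rangle\leq f^n$ on $[a,\infty)$. Thus $\tau$ is unbounded.

Fix $\psi$ as in Lemma \ref{LemIBP}, equal to $1$ on $[0,1]$. Given a separated sequence, let $\lambda=f(a_j)$ and $D_j=\{0<\tau-\tau(a_j)<\lambda^2\}$. These sets are disjoint. Set
\[
\chi=1\ \text{ for }r\leq a_j,\qquad\chi=\Big(1-\frac{\tau-\tau(a_j)}{\lambda^2}\Big)_+\psi(J/\lambda)\ \text{ for }r\geq a_j .
\]
This function is Lipschitz, because $J\leq\lambda$ when $r=a_j$. On $D_j$ we have $X\chi=-(f/\lambda)^2p\,\psi(J/\lambda)$ and $|\nabla\chi|\leq C(f/\lambda)\un_{J\leq2\lambda}$. Lemma \ref{LemIBP} and \eqref{EqFlux} give
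\[
\mc=\int\chi\Op u\,d\mu=-\int\big(uX\chi+\kappa\nabla u\cdot\nabla\chi\big)d\mu\leq C\int_{D_j}|\nabla u|\frac f\lambda\un_{J\leq2\lambda}\,d\mu\leq C\lambda^{n/2}\|\un_{D_j}\nabla u\|_2 .
\]
Hence $\mc^2\sum_jf(a_j)^{-n}\leq C\|\nabla u\|_2^2\leq C\mc$.
\end{proof}

\begin{lemma}\label{LemCover}
If $\mcR(a)<\infty$, then $f$ tends to infinity and
\[
R(a)\leq\int_a^\infty f^2\hat f_a^{-n-2}dr\leq C\,\mcR(a).
\]
\end{lemma}

\begin{proof}
The function $f$ is bounded below, so $\tau$ is unbounded. Any sequence tending to infinity then has a separated subsequence, whence $f\to\infty$.

Consider the intervals $[\tau(s),\tau(s)+f(s)^2)$ for $s\geq a$. For $k$ increasing, select a maximal family of them with lengths in $[2^k,2^{k+1})$, disjoint from each other and from those already selected. This produces a separated sequence $(a_j)$. The interval of any $s$ meets that of some $a_j$ with $f(a_j)^2\leq2f(s)^2$, and then $|\tau(s)-\tau(a_j)|\leq2f(s)^2$. Therefore
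\[
4\hat f_a^2\geq\inf_j\big\{f(a_j)^2+|\tau-\tau(a_j)|\big\}.
\]
We conclude with $f^2dr=d\tau$ and $\int_\R(\lambda^2+|t|)^{-1-n/2}dt=\frac4n\lambda^{-n}$.
\end{proof}

\subsection{Flows}

A positive function $\lambda(r)$ is \emph{admissible} on an interval if $\lambda\leq f$ and $\lambda^2$ is $1$-Lipschitz in the variable $\tau$. The function $\hat f_a$ is an example. Fix a smooth $\psi\geq0$, supported in $[0,\frac12]$, constant and positive near $0$, with $2c_n\int\psi x^{n-1}dx=1$. Set
\[
w=\operatorname{sign}(p)\,\lambda^{-n}\psi(J/\lambda),\qquad\mcA_\lambda u(r)=f^n\langle pwu\rangle .
\]
Then $\mcA_\lambda u(r)$ is the mean of $u$ for a probability measure on the fibre, whose density is at most $C(f/\lambda)^n$.

\begin{lemma}\label{LemFlow}
If $\lambda$ is admissible on $[a,b]$ and $u$ is smooth and radial, then
\[
|\mcA_\lambda u(b)-\mcA_\lambda u(a)|\leq C\|\Op u\|_1\sup_{[a,b]}\lambda^{-n}+C\|\nabla u\|_2\Big(\int_a^bf^2\lambda^{-n-2}dr\Big)^{1/2}.
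\]
If $u$ is integrable, the same bound holds for $b=\infty$, with $\mcA_\lambda u(\infty)=0$.
\end{lemma}

\begin{proof}
By \eqref{EqFlux}, $(\mcA_\lambda u)'=f^n\langle w\Op u+\kappa\nabla w\cdot\nabla u+uXw\rangle$. We have
\[
Xw=-|p|\lambda'\lambda^{-n-1}\psi_1(J/\lambda),\qquad\psi_1=n\psi+x\psi' ,
\]
with $\int\psi_1x^{n-1}dx=0$ and $|\lambda'|\leq f^2/2\lambda$. By Lemma \ref{LemIBP}, the means of the last two terms are at most $Cf\lambda^{-n-1}\langle|\nabla u|\un_{J\leq2\lambda}\rangle$ in absolute value. Integrate, and use the Cauchy--Schwarz inequality and \eqref{EqFlux}. Finally, if $\lambda^{-n}$ is bounded and $u$ is integrable, then $\mcA_\lambda u$ is integrable in $r$, so it tends to $0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTransience}]
If the process is transient, then $\mcR(1)<\infty$ by Proposition \ref{PropCut}, and the integral converges by Lemma \ref{LemCover}.

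Conversely, suppose that the integral converges, and take $\lambda=\hat f$. As $|(\lambda^{-n})'|\leq\frac n2f^2\lambda^{-n-2}$, the function $\lambda^{-n}$ is bounded. Choose a radial $q$ with $q\leq pw\un_{1\leq r\leq2}$, and let $E_\ep=\int qG_\ep\,d\mu$. We know that $\|\Op G_\ep\|_1\leq2\|q\|_1$ and $\kappa\|\nabla G_\ep\|_2^2\leq E_\ep$. Lemma \ref{LemFlow} gives
\[
E_\ep\leq\sup_{[1,2]}\mcA_\lambda G_\ep\leq C+CE_\ep^{1/2}.
\]
So $E_\ep$ stays bounded as $\ep\to0$, which excludes recurrence.
\end{proof}

We have also shown that \emph{transience is equivalent to $\mcR(1)<\infty$, and implies $f\to\infty$}.

\subsection{Tame warping functions}

\begin{lemma}\label{LemCount}
Let $I$ be an interval of length at most $1$, in which $f(s)\leq K\max\{f(r),f(t)\}$ whenever $r\leq s\leq t$. Then $\sum_{a_j\in I}f(a_j)^{-n}\leq C_K\max_If^{-n}$ for every separated sequence. Consequently, if $f$ is tame,
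\begin{equation}\label{EqTameR}
\mcR(a)\leq C\big(f(a)^{-n}+R(a)\big),\qquad a\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Between two points $a_j\in I$ with $f(a_j)\in[2^i,2^{i+1})$ we have $f\leq K2^{i+1}$, while $\int f^2\geq4^i$. So they are at distance at least $1/4K^2$, and there are at most $4K^2+1$ such points. Sum over $i$.

If $f$ is tame, there is $K$ such that
\begin{equation}\label{EqTame}
\text{either }f(r)\leq Kf(s)\text{ for all }1\leq r\leq s\leq r+2,\quad\text{or }f(s)\leq Kf(r)\text{ for all such }r,s.
\end{equation}
So the first part applies to each interval $[a+k,a+k+1]$. The maximum of $f^{-n}$ on it is at most $K^n$ times the integral of $f^{-n}$ over the previous unit interval in the first case, and over the next one in the second case. In the first case, for $k=0$, we use the bound $K^nf(a)^{-n}$ instead.
\end{proof}

Together with Lemma \ref{LemCover}, this proves the transience criterion of Theorem \ref{ThmTame}.

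\section{Asymptotics of the angular components}\label{SecAngular}

The angle cannot converge if the process is recurrent. In this section \textbf{the process is transient and $d\geq3$}.

\subsection{A pathwise criterion}

\begin{prop}\label{PropV}
Almost surely, $\theta_t$ converges if and only if $V_\infty<\infty$.
\end{prop}

\begin{proof}
We condition on the radial path. Let
\[
m_t=\int_t^\infty\alpha_se^{-\int_t^s\beta}ds,\qquad V_t=\int_0^t\alpha_sm_s\,ds .
\]
Since $f\to\infty$ and $\beta\geq\kappa$, we have $m_t\to0$. As $m'=\beta m-\alpha$, equation \eqref{EqAngle} gives
\[
\theta_t+m_t\omega_t=\theta_0+m_0\omega_0-\int_0^t\theta_s\,dV_s+M_t ,
\]
where $M$ is a martingale whose bracket has trace $2\int_0^t\beta m^2=2V_t+m_t^2-m_0^2$. If $V_\infty<\infty$, the right hand side converges. If $V_\infty=\infty$, then $M_t=o(V_t)$, so $V_t^{-1}\int_0^t\theta_s\,dV_s\to0$. This is impossible if $\theta_t$ has a limit on the sphere.
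\end{proof}

For a non-negative function $\gamma$ on $T^1\mcM$, let $V[\gamma]$ be defined like $V_\infty$, with $\gamma$ in place of $\alpha$. The kernel $\exp(-|\int_s^t\beta|)$ is positive definite and bounded by $e^{-\kappa|t-s|}$. So $V[\cdot]^{1/2}$ is subadditive, and
\begin{equation}\label{EqYoung}
V[\gamma]\leq\frac1\kappa\int_0^\infty\gamma(z_t)^2dt .
\end{equation}

\subsection{Convergence of the angle}

We fix $q=q(r)$ with $\int q\,d\mu=1$. Under $\PP_{q\mu}$, the mean occupation density is $G_0$ composed with the reversal of the velocity.

\begin{prop}\label{PropOcc}
Let $D\subset[2,\infty)$ be a Borel set. Suppose that each $a\in D$ is an endpoint of a unit interval on which $f\geq f(a)/K$. Then
\[
\EE_{q\mu}\int_0^\infty(f^{-2}\un_D)(r_t)\,dt\leq C+C\int_Df^{n-2}\mcR\,dr .
\]
\end{prop}

\begin{proof}
We first bound $G=G_\ep$ on a fixed proportion of the fibre, uniformly in $\ep>0$. Let $a\in D$ and $\lambda_0=f(a)/K$. There is an interval $[b,b']$ with endpoint $a$, on which $f\geq\lambda_0$, such that $\tau(b')-\tau(b)=\lambda_0^2$. A separated sequence has at most one point in $[b,a)$, so $\mcR(b)\leq\lambda_0^{-n}+\mcR(a)\leq C\mcR(a)$.

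We have $\hat f_b(b)\geq\lambda_0$. So the function $\lambda=\min\{\hat f_b,(\lambda_0^2+\tau-\tau(b))^{1/2}\}$ is admissible on $[b,\infty)$, with $\lambda(b)=\lambda_0$. By Lemma \ref{LemCover}, both $\sup\lambda^{-n}$ and $\int_b^\infty f^2\lambda^{-n-2}$ are at most $C\mcR(a)$. Apply Lemma \ref{LemFlow} to $\lambda$ on $[b,\infty)$, and to the constant $\lambda_0$ on $[b,a]$. For integrable $u$ we obtain
\[
\mcA_{\lambda_0}u(a)\leq C\mcR(a)\|\Op u\|_1+C\mcR(a)^{1/2}\|\nabla u\|_2 .
\]
Take $u=\Psi(G)$ with $\Psi(x)=x/(\ell+x)$. We have $\Psi'\leq1/\ell$ and $2\Psi'^2\leq|\Psi''|$, so \eqref{EqEnergy} gives $\|\Op u\|_1\leq4/\ell$ and $\kappa\|\nabla u\|_2^2\leq1/\ell$. For $\ell=C_1\mcR(a)$, with $C_1\geq1$ large, we get $\mcA_{\lambda_0}u(a)\leq\frac14$. As $u\geq\frac12$ on $\{G\geq\ell\}$, it follows that $\langle\un_{G<\ell}\rangle\geq c$ at $r=a$.

The Poincar\'e inequality on the fibre, applied to $(\sqrt G-\sqrt\ell)_+$, now yields
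\[
\langle G\rangle\leq2\ell+C\big\langle G^{-1}|\nabla G|^2\un_{G>\ell}\big\rangle .
\]
Where $G>\ell$ we have $f^{-2}\leq\mcR^{2/n}\leq G^{2/n}$. Therefore
\[
\int_{r\in D}f^{-2}G\,d\mu\leq C\int_Df^{n-2}\mcR\,dr+C\int G^{2/n-1}|\nabla G|^2d\mu .
\]
By \eqref{EqEnergy} with $\Psi(x)=x^{1+2/n}$, the last integral is at most $C\|G_0\|_\infty^{2/n}$. Let $\ep$ tend to $0$.
\end{proof}

We need an elementary inequality. With $\nu=\frac{2n-3}{2n-1}<1$,
\begin{equation}\label{EqElem}
f^{-2}(1+\log f)\leq f^{n-2}\rho+4f^{-n}\rho^{-\nu}\qquad\text{for }f\geq1,\ \rho>0 .
\end{equation}
Indeed $1+\log f\leq2\sqrt f$. If the left hand side exceeds $f^{n-2}\rho$, then $f^{n-1/2}<2/\rho$, and so $f^{n-2}(1+\log f)\leq2(2/\rho)^\nu$.

\begin{prop}\label{PropSuff}
If $f$ is tame and $\mcI(f)<\infty$, then $\theta_t$ converges almost surely.
\end{prop}

\begin{proof}
Since $R'=-f^{-n}$, inequality \eqref{EqElem} with $\rho=R$ shows that $\int_1^\infty f^{-2}<\infty$. By \eqref{EqTameR}, $\int_1^\infty f^{n-2}\mcR<\infty$. By \eqref{EqTame}, Proposition \ref{PropOcc} applies to $D=[2,\infty)$. As $\alpha\leq1/f$, \eqref{EqYoung} gives $V_\infty<\infty$ almost surely under $\PP_{q\mu}$. The probability that $\theta_t$ diverges is then a harmonic function that vanishes somewhere, hence everywhere.
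\end{proof}

\subsection{Divergence of the angle}

Given $K,\delta>0$, call a point $(r,\phi)$ \emph{regular} if $J\geq1$ and $f\leq KJ$ on the connected component of $r$ in $\{s\,;\,|s-r|\leq\delta,\ f(s)\geq J/2\}$. Here $J$ is the value at the given point.

\begin{lemma}\label{LemRegular}
Let $S$ be a Borel set of regular points, and $F=J^{-2}\un_S$. Then $\int_0^\infty F(z_t)dt<\infty$ almost surely on $\{V_\infty<\infty\}$.
\end{lemma}

\begin{proof}
Suppose $z_t\in S$. Up to time $t+\delta$, and as long as $J_s\geq J_t/2$, the radius stays in the above component, because $f\geq J$ along the path. By \eqref{EqGen}, $J_s/J_t$ then has bounded drift and diffusion coefficients. So for some $\delta'\in(0,\delta)$, the event $E_t=\{J_s\geq J_t/2\text{ on }[t,t+\delta']\}$ has conditional probability at least $\frac12$. On $E_t$ we have $\alpha_s\geq c/J_t$ and $\beta_s\leq C$ on this interval, so $\alpha_tm_t\geq cJ_t^{-2}$. Hence $\int F(z_t)\un_{E_t}dt\leq CV_\infty$.

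Let $T$ be the first time $t$ such that $\int_0^{t-\delta'}F(z_s)\un_{E_s}ds\geq N$. It is a stopping time, and
\[
\EE\int_0^TF(z_t)\,dt\leq2\,\EE\int_0^TF(z_t)\un_{E_t}\,dt\leq2(N+\delta').
\]
On $\{V_\infty<\infty\}$ we have $T=\infty$ for large $N$, and the lemma follows.
\end{proof}

Given $K$ and $\delta$, an interval $I=[1+k\delta,1+(k+1)\delta]$ is \emph{flat} if $\max_If\leq K\min_If$. We write $\lambda_I=\min_If$ and $R_I=\min_IR$.

\begin{lemma}\label{LemFlat}
If $f$ is tame and $\mcI(f)=\infty$, there are $K$ and $\delta$ such that $\sum_{I\text{ flat}}\lambda_I^{n-2}R_I=\infty$.
\end{lemma}

\begin{proof}
The statement is unchanged if $f$ is replaced by a comparable function. So we may assume that $f\geq1$ and $|f'/f|\leq\pm f'/f+C$ on $[1,\infty)$, for one choice of sign. For $N\in1+\delta\mathbb N$, set
\[
\rho(r)=\int_r^Nf^{-n},\qquad v=f^{n-2}\rho,\qquad S=\int_1^Nv,\qquad\xi=n\frac{|f'|}f+\frac{f^{-n}}\rho .
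\]
The constants below do not depend on $N$ or $\delta$. By \eqref{EqElem}, $\int_1^Nf^{-2}(1+\log f)\leq S+C$. Let $\Phi(y)=\int_1^yx^{n-3}dx\leq y^{n-2}\log y$. An integration by parts gives
\[
\Big|\int_1^Nv\frac{f'}f\Big|=\Big|\int_1^N\Phi(f)f^{-n}-\rho(1)\Phi(f(1))\Big|\leq S+C .
\]
Hence $\int_1^Nv\xi\leq C_2(S+1)$.

We have $|v'|\leq v\xi$. If $\int_I\xi>1$, consider a subinterval on which $\int\xi=1$ and which contains a maximum point of $v$ on $I$. It shows that $\int_Iv\leq e\delta\int_Iv\xi$. For $\delta=1/(2eC_2)$, these intervals contribute at most $(S+1)/2$ to $S$. On the other intervals, $\log f$ and $\log\rho$ oscillate by at most $1$. So they are flat, and $\int_Iv\leq C\lambda_I^{n-2}R_I$. Finally, $S\to\mcI(f)$ as $N\to\infty$.
\end{proof}

\begin{prop}\label{PropNec}
If $f$ is tame and $\theta_t$ converges almost surely, then $\mcI(f)<\infty$.
\end{prop}

\begin{proof}
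Fix $K$ and $\delta$. We show that the series of Lemma \ref{LemFlat} converges. Let $I$ be flat, with midpoint $a$ and $\lambda=\lambda_I$. We use the variables $s=(\tau-\tau(a))/\lambda^2$ and $x=J/\lambda\leq K$, and we set $\eta=\delta/20$. Note that $\{|s|\leq5\eta\}\subset\{|r-a|\leq\delta/4\}$. Choose a smooth radial function $0\leq q_I\leq1$, supported in $\{|s|<5\eta,\ x>\frac18\}$ and equal to $1$ on $\{|s|\leq4\eta,\ x\geq\frac14\}$. Let $N_I=\int_0^\infty q_I(z_t)dt$. For all but finitely many $I$, the support of $q_I$ consists of regular points, with parameters $8K$ and $\delta/4$. By Proposition \ref{PropV} and Lemma \ref{LemRegular},
\begin{equation}\label{EqZ}
Z=\sum_{I\text{ flat}}\lambda_I^{-2}N_I<\infty\quad\text{almost surely.}
\end{equation}
We claim that, starting from $r\leq1$ and with $c_0>0$ independent of $I$,
\begin{equation}\label{EqClaim}
\PP\big(N_I\geq c_0\lambda_I^nR_I\big)\geq c_0 .
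\end{equation}
Granting this, choose $L$ with $\PP(Z>L)\leq c_0/2$. As in Jeulin's lemma \cite{Jeulin},
\[
L\geq\EE\big[Z\un_{Z\leq L}\big]\geq\frac{c_0^2}2\sum_{I\text{ flat}}\lambda_I^{n-2}R_I ,
\]
which proves the proposition.

To prove the claim, let $\tilde q=Aq_I/(\lambda^nR_I)$ and $u=u_{\tilde q}$. Proposition \ref{PropCut} and Lemma \ref{LemCover} give $\int q_Iu\,d\mu\leq C\lambda^n/A$. On the two boxes
\[
\big\{\pm p>0,\ 2\eta\leq\pm s\leq3\eta,\ \tfrac14\leq x\leq\tfrac12\big\},
\]
the measure $\mu$ is comparable to $\lambda^nds\,dx$. For $A$ large, the mean of $1-u$ over each box is thus at least $\frac12$. The function $1-u$ is non-negative and superharmonic. By \eqref{EqGen} and the weak Harnack inequality, $1-u\geq c$ on $\{|s|\leq\eta,\ x\leq\frac12\}$, for both signs of $p$.

Now let $\zeta=x+(K+1)s^2/\eta^2$. The domain $\{x>\frac12,\ \zeta<K+1\}$ is contained in $\{|s|<\eta\}$. On it, by \eqref{EqGen},
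\[
\frac{\lambda^2}{Bf^2}\,e^{B\zeta}\,\Op e^{-B\zeta}\geq\kappa\Big((B-2n)p^2+\frac1K\Big)-\frac{2(K+1)}\eta|p|\geq0,
\]
if $B$ is a large constant. So, from any point of this domain with $s=0$, the process leaves through $\{x=\frac12\}$ with probability at least $e^{-BK}-e^{-B(K+1)}$. It follows that $1-u\geq c$ on the whole of $\{r=a\}$. The process hits this set almost surely. Hence $\EE[1-\exp(-AN_I/\lambda^nR_I)]\geq c$, and \eqref{EqClaim} follows.
\end{proof}

\section{Poisson boundary of the process}\label{SecPoisson}

In view of Lemma \ref{LemDicho}, we may assume that \textbf{the process is transient}. The warping function is arbitrary.

\subsection{The radial subdiffusion}

Let $\uf(r)=\min_{s\geq r}f(s)$. This function is locally Lipschitz and non-decreasing, it tends to infinity, and it is locally constant where $\uf<f$. Set
\[
\mcG_\lambda=\big\{p>0,\ 2J\leq\uf,\ \uf\geq\lambda\big\}.
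\]
From a point of this set, the particle moves outwards at least until $J$ reaches the initial value of $\uf$.

\begin{lemma}\label{LemAlign}
Almost surely, the process visits $\mcG_\lambda$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
On $\{r>0,\ p<1\}$, let $Z=(\uf/f)^n(1-p_+^2)^{-n/2}$ and $Y=(Z-1)_+$. The function $(1-p_+^2)^{-n/2}$ has a locally Lipschitz derivative, so $Z_t$ is a continuous semimartingale there.

On $\{Z>1\}$ we have $p>0$ and $Z=\uf^nJ^{-n}$. Since $\Op J^{-n}\geq0$ by \eqref{EqGen}, the drift of $Z$ is at least $n\frac d{dt}\log\uf$. On $\{Z\leq1\}$, either $p\leq0$ or $\uf<f$, so $\frac d{dt}\log\uf\leq0$. By Tanaka's formula, $Y-n\log\uf$ is a local submartingale.

Let $a=\log_+(\uf/\lambda)$ and $U=aY-\frac n2a^2$, with $U=0$ on $\{\uf<\lambda\}$. Start with $\uf<\lambda$, and stop at the hitting time $T$ of $\mcG_\lambda\cup\{a=a_1\}$, where $a_1=2^{n+2}/n$. Before $T$, we have $Z<2^n$ whenever $\uf\geq\lambda$. Moreover
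\[
dU=a\,d(Y-n\log\uf)+Y\,da ,
\]
and $Y\,da\geq0$ because $Y>0$ implies $p>0$. So $U$ is a bounded continuous submartingale up to time $T$, started from $0$. We always have $U_T\leq2^na_1$, and $U_T\leq-2^na_1$ if $\mcG_\lambda$ has not been hit. Thus $\mcG_\lambda$ is hit before $\uf$ exceeds $e^{a_1}\lambda$ with probability at least $\frac12$. Apply this at the successive levels $\lambda_k=(2e^{a_1})^k$. Almost surely, infinitely many attempts succeed.
\end{proof}

\begin{prop}\label{PropLiouville}
Every bounded radial harmonic function is constant.
\end{prop}

\begin{proof}
Otherwise there is an invariant event of the radial process whose probability $h(r,\phi)$ is not constant. Then $h(z_t)$ tends to each of $0$ and $1$ with positive probability. We view $h$ as a continuous function on the half-strip $[1,\infty)\times[0,\pi]$. We claim that some path component of $\{h>\frac12\}$ meets the edge $\{\phi=0\}$ at arbitrarily large $r$.

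By Lemma \ref{LemAlign}, there is a sample path that tends to infinity, along which $h\to1$, and which visits every $\mcG_\lambda$. Its tail lies in one path component. Let $z=(r,\phi)$ be a late point of this path with $p>0$ and $2J\leq\lambda:=\uf(r)$. Consider the segment
\[
\Sigma=\Big\{\tau=\tau(r)+\frac{\lambda^2}{24n\kappa},\ p>0,\ J\leq\frac23\lambda\Big\},
\]
which ends on the edge. Since $f\geq\lambda$ on $[r,\infty)$, Harnack's inequality applied to \eqref{EqGen} gives $1-h\leq C(1-h(z))$ on $\Sigma$, with $C=C(d,\kappa)$. So $h>\frac12$ on $\Sigma$ if $z$ is late enough.

By \eqref{EqGen}, $J^2-2n\kappa\tau$ is superharmonic on $\{p>0\}$. Hence the process started at $z$ hits $\Sigma$ before $J$ reaches $\frac23\lambda$ with probability at least $1-\frac94(\frac14+\frac1{12})=\frac14$. It stays forever in $\{h>\frac12\}$ with probability at least $1-2(1-h(z))$. For late $z$ these two events intersect, so $z$ is joined to $\Sigma$ within $\{h>\frac12\}$. This proves the claim.

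The same argument applies to $\{h<\frac12\}$. We obtain two disjoint arcs in the half-strip whose endpoints are interlaced on the edge. This contradicts the Jordan curve theorem.
\end{proof}

In particular, the probability that $\theta_t$ converges does not depend on the starting point, and so it is $0$ or $1$.

\subsection{The full diffusion}

\begin{prop}\label{PropEquiv}
Let $(\pi,E)$ be a non-trivial irreducible orthogonal representation of $SO(d)$. Let $H:T^1\mcM\to E$ be bounded, harmonic and non-zero, with $H(gz)=\pi(g)H(z)$. Then $\theta_t$ converges almost surely, and $\lim H(z_t)=\Theta(\theta_\infty)$ for a continuous function $\Theta$ that does not depend on the starting point.
\end{prop}

\begin{proof}
Let $d\geq3$; for $d=2$, see Appendix \ref{AppSurfaces}. On $\{J>0\}$, write $(\theta,\omega)=(ge_1,ge_2)$ and $H=\pi(g)F(r,\phi)$. By \eqref{EqAngle},
\[
\Op F-\frac\kappa{\sin^2\phi}QF=-\alpha BF,\qquad Q=-\sum_{j\geq3}d\pi(e_j\wedge e_2)^2\geq0,\quad B=d\pi(e_2\wedge e_1).
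\]
Let $\xi$ be a unit eigenvector of $Q$ with eigenvalue $\gamma>0$. The Feynman--Kac formula gives, for $r>T$,
\[
|F(r,\phi)\cdot\xi|\leq Ce^{-\kappa\gamma T}+CT/\uf(r-T).
\]
So the component of $F$ orthogonal to $\ker Q$ tends to $0$ as $r\to\infty$.

The space $\ker Q$ consists of the vectors fixed by the stabilizer $SO(d-1)$ of $e_1$. By the theory of spherical harmonics, it has dimension at most $1$. It is not zero, since $H(z_t)$ would otherwise tend to $0$. Let $\xi_0$ be a unit vector in it, and set $a=F\cdot\xi_0$ and $\Theta_0(ge_1)=\pi(g)\xi_0$. Then
\[
H(z_t)-a(z_t)\Theta_0(\theta_t)\longrightarrow0 .
\]
The bounded martingale $H(z_t)$ converges. So $|a(z_t)|$ converges, and so does $a(z_t)$ by continuity. By Proposition \ref{PropLiouville}, the limit is a constant $a_\infty$, and $a_\infty\neq0$ since $H\neq0$. Hence $\Theta_0(\theta_t)$ converges.

The map $\Theta_0$ is equivariant and non-constant, and $SO(d-1)$ acts irreducibly on $T_{e_1}\bbS^{d-1}$. So $\Theta_0$ is an immersion, and its fibres are finite. The set of limit points of $\theta_t$ is connected and lies in one fibre, so it is a single point. Take $\Theta=a_\infty\Theta_0$.
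\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPoisson}]
The criteria for convergence are Propositions \ref{PropV} and \ref{PropSurface}. Let $h$ be bounded and harmonic. By the Peter--Weyl theorem, there is a non-negative approximate identity $(\varphi_k)$ on $SO(d)$ made of finite sums of matrix coefficients. The functions $h_k(z)=\int h(g^{-1}z)\varphi_k(g)\,dg$ are harmonic, are bounded by $\|h\|_\infty$, and converge pointwise to $h$. Each one is a finite sum of components of equivariant harmonic functions $\int h(g^{-1}z)\pi(g)\xi\,dg$. For the trivial representation, the same formula gives an invariant harmonic function, which is constant by Proposition \ref{PropLiouville} (and Appendix \ref{AppSurfaces} if $d=2$).

If $\theta_t$ diverges, Proposition \ref{PropEquiv} shows that each $h_k$ is constant, hence so is $h$.

Suppose that $\theta_t$ converges. The function $\PP_z(\theta_\infty\in A)$ is harmonic, so the null sets of the law of $\theta_\infty$ do not depend on $z$. They are therefore invariant under rotations, and the law is equivalent to Lebesgue measure. By Proposition \ref{PropEquiv}, $h_k=\EE_\cdot[\Phi_k(\theta_\infty)]$ with $\|\Phi_k\|_\infty\leq\|h\|_\infty$. Any weak-$*$ limit point $\Phi$ of $(\Phi_k)$ satisfies $h=\EE_\cdot[\Phi(\theta_\infty)]$. It is unique, since $\Phi(\theta_\infty)=\lim h(z_t)$.
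\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTame}]
The transience criterion was proved in Section \ref{SecRadial}. If $R(1)=\infty$, then $\mcI(f)=\infty$ and the angle diverges. If $R(1)<\infty$ and $d\geq3$, apply Propositions \ref{PropSuff} and \ref{PropNec}. If $d=2$, then $\mcI(f)=R(1)^2/2$, and Theorem \ref{ThmPoisson} concludes.
\end{proof}

\section{Beyond tame warping functions}\label{SecExamples}

We prove the three points of Theorem \ref{ThmExamples} in turn.

\subsection{Thin necks}

Let $1\leq f\leq e^r$ on $[1,\infty)$, with $f=e^r$ except within distance $e^{-nk}$ of each integer $k\geq2$. Near $k$, let $f$ have minimum $f(k)=k^{1/n}$. Then $R(r)\leq Ce^{-nr}$, so $\mcI(f)<\infty$. The integers $k\geq2$ form a separated sequence, so $\mcR(1)\geq\sum1/k=\infty$. The process is recurrent.

\subsection{Corrugations}

Let $2\leq n\leq4$. For large $H$, set $F(x)=(\sin^2\pi x+H^{-4})^{-1/4}\in[\frac12,H]$. A \emph{corrugation} with parameters $(H,M,\ell,N)$ is an interval $I=[s,s+\ell]$ on which $f(s+\ell x/N)=MF(x)$, where $N$ is an integer. Let $\beta_0=\kappa f^2/\max(J,M/2)^2$ over $I$, and $\beta_0=\kappa$ elsewhere, so that $\kappa\leq\beta_0\leq\beta$. Set
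\[
v(z)=\EE_z\int_0^\infty(\alpha\un_I)(z_t)\,e^{-\int_0^t\beta_0}dt,\qquad\Lambda=\int\alpha\un_Iv\,d\mu .
\]
In the transient case, $\EE_{q\mu}V[\alpha\un_I]\leq\|G_0\|_\infty\Lambda$.

\begin{lemma}\label{LemCorr}
Uniformly in the choice of $f$ outside $I$, we have $\limsup_{N\to\infty}\Lambda\leq\eta(H)\int_If^{n-2}dr$. Here $\eta(H)$ depends only on $H,d,\kappa$, and tends to $0$ as $H\to\infty$.
\end{lemma}

\begin{proof}
The argument is an averaging along orbits, in the manner of \cite{FW}. We have $0\leq v\leq2/(\kappa M)$ and $(\beta_0-\Op)v=\alpha\un_I$. Since $\Op$ is dissipative in $L^2(\mu)$, we also have $\int\beta_0v^2d\mu\leq\Lambda$. Along a subsequence, $\Lambda$ converges and the functions
\[
\frac1N\sum_{i=1}^{N-2}v\big(s+\ell(i+x)/N,\phi\big),\qquad-1<x<2,
\]
have a weak-$*$ limit $\bar v$, which is $1$-periodic in $x$. Multiplying the equation by $\ell/N$, we see that $\bar v$ is annihilated by $p\,\partial_x-(F'/F)\sin\phi\,\partial_\phi$. So $\bar v$ is a function of $j=F\sin\phi$ and, when $j<\min F$, of the sign of $p$.

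By convexity, $\int\beta_0\bar v^2\leq\int\alpha\bar v=\lim\Lambda$. Here the integrals are over one period and both signs of $p$, for the measure $c_n\ell M^nj^{n-1}|p|^{-1}dx\,dj$. The Cauchy--Schwarz inequality gives
\[
\lim\Lambda\leq C\ell M^{n-2}\int_0^Hj^{n-1}\frac{A(j)^2}{B(j)}\,dj,
\]
where
\[
A(j)=\int_{F>j}\frac{j\,dx}{F^2|p|},\qquad B(j)=\frac1{(1+j)^2}\int_{F>j}\frac{F^2dx}{|p|}.
\]
Now $p^2=1-j^2/F^2$ lies between $\frac12$ and $1$ times $j^4(j^{-4}-H^{-4}-\sin^2\pi x)$. Also $F^2$ is comparable to $1/(|x|+H^{-2})$ for $|x|\leq\frac12$. It follows that $A\leq C(1+|\log|j-\min F||)$ for $j\leq2$, that $A\leq Cj^{-3}$ for $j\geq2$, and that $B\geq c(1+j)^{-2}\log\frac{2H}{1+j}$. The integral in $j$ is thus at most
\[
\frac C{\log H}+C\int_2^H\frac{j^{n-5}\,dj}{\log\frac{2H}{1+j}} .
\]
This tends to $0$ if $n\leq3$, and is $O(\log\log H)$ if $n=4$. On the other hand $\int_If^{n-2}=\ell M^{n-2}\int_0^1F^{n-2}$. The last integral is at least $c$ if $n\leq3$, and at least $c\log H$ if $n=4$.
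\end{proof}

We build $f$ on $[2,\infty)$ by concatenating four pieces for each $k\geq1$: an interval of length $2$ on which $f=2^k$, an increasing junction, a corrugation $I_k$, and a decreasing junction down to $2^{k+1}$. The parameters are chosen in the following order.
\begin{itemize}
\item $H$ satisfies $2^{kn}\eta(H)\leq4^{-k-1}$.
\item $M\geq2^{k+2}$ satisfies $M^{-n}(1+2^{kn}H^2)\leq2^{-kn}$.
\item $\ell$ is defined by $\int_{I_k}f^{n-2}=2^{kn}$, so that $\ell\leq C2^{kn}$.
\item $N$ is so large that $\Lambda\leq4^{-k}$.
\item The junctions have length at most $1$, and $\int f^{n-2}\leq2^{-k}$ on them.
\end{itemize}
Each corrugation contributes at least $c$ to $\mcI(f)$, so $\mcI(f)=\infty$. A separated sequence has at most $1+4\ell H^2$ points in $I_k$. With Lemma \ref{LemCount}, this gives $\mcR\leq C2^{-kn}$ on the $k$-th constant piece. In particular the process is transient.

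Under $\PP_{q\mu}$, the contribution of the constant pieces to $\int f(r_t)^{-2}dt$ has finite mean by Proposition \ref{PropOcc}. So does that of the junctions, since $G_0$ is bounded. Finally $\sum_k\EE_{q\mu}V[\alpha\un_{I_k}]^{1/2}\leq C\sum_k2^{-k}$. By subadditivity and \eqref{EqYoung}, $V_\infty<\infty$ almost surely. So the angle converges.

\subsection{A phase transition in the noise}

Let $n\geq5$, $\lambda_k^2=6^k\log k$ and $H_k=\lambda_k^n$. We define $f$ as a smooth function of $\tau$, and recover $r$ from $dr=f^{-2}d\tau$. For large $k$, on the block where $s=6^{-k}\tau\in[1,6]$, the function $f$
\begin{itemize}
\item equals $\lambda_k$ for $s\in[1,2]$, and increases for $s\in[2,3]$;
\item equals $H_k$ for $s\in[3,5]$, and decreases to $\lambda_{k+1}$ for $s\in[5,6]$.
\end{itemize}
The first piece has length $1/\log k$ in the variable $r$, so $r$ is unbounded and $f$ is a warping function. Since $f^2\geq\tau$ for large $\tau$, we have $\hat f^2\geq\tau-C$, and the process is transient. The $k$-th plateau contributes at least $c\,6^{2k}H_k^{n-4}\lambda_k^{-n-2}\geq c\,6^{2k}\lambda_k^{-2}$ to $\mcI(f)$, so $\mcI(f)=\infty$.

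The plateaus are traps, which the particle enters when $J$ exceeds $\lambda_{k+1}$. They are placed on the scale of the law of the iterated logarithm for $J$.

\subsubsection*{Small noise}
By \eqref{EqGen}, $\cosh(\gamma J)e^{-n\kappa\gamma^2\tau}$ is superharmonic on $\{p>0\}$, for every $\gamma>0$. Start from $\tau=6^{k_0}$ and $p=1$. Let $T$ be the first time when $J\geq\lambda_k/2$, where $k$ is the index of the current block. Before $T$ we have $p\geq\frac12$. Optimizing over $\gamma$,
\[
\PP(T\text{ occurs in block }k)\leq2\exp\Big(-\frac{\lambda_k^2}{16n\kappa\,6^{k+1}}\Big)=2k^{-1/(96n\kappa)} .
\]
If $96n\kappa<1$ and $k_0$ is large, then $T=\infty$ with positive probability. On this event $\int|\dot\theta_t|dt\leq2\int f^{-3}d\tau<\infty$. By Theorem \ref{ThmPoisson}, the Poisson boundary is $\bbS^{d-1}$.

\subsubsection*{Large noise}
Here the constants $c,C,K$ depend only on $n$, and $k$ is large. We write $\lambda=\lambda_k$ and $H=H_k$. Take a radial function $0\leq q_k\leq H^{-2}$, supported in $\{3\leq s\leq5,\ \sin\phi\geq\frac14\}$ and equal to $H^{-2}$ on $\{\frac72\leq s\leq\frac92,\ \sin\phi\geq\frac12\}$. Let $u_k=u_{q_k}$.

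Suppose that the angle converges. The support of $q_k$ consists of regular points, with parameters $4$ and $1$. So $\int_0^\infty\sum_kq_k(z_t)\,dt<\infty$ almost surely, by Lemma \ref{LemRegular}. By martingale convergence, $\EE_{z_t}\exp(-\int_0^\infty\sum_kq_k)\to1$, and therefore
\begin{equation}\label{EqInf}
\inf_ku_k(z_t)\longrightarrow1\quad\text{almost surely.}
\end{equation}

Let $\chi=\psi(J/\lambda_{k+1})\un_{2\leq s\leq6}$, where $\psi$ is smooth, zero on $[0,1]$ and equal to $1$ on $[2,\infty)$. Then $\chi$ is Lipschitz, $X\chi=0$, and $\chi=1$ on the support of $q_k$. So $\mc(q_k)=-\kappa\int\nabla\chi\cdot\nabla u_k\,d\mu$. With \eqref{EqUq} and \eqref{EqFlux}, this gives
\[
\|\nabla u_k\|_2^2\leq\mc(q_k)/\kappa\leq\|\nabla\chi\|_2^2\leq C6^k\lambda^{n-2}.
\]
The set $\{\frac72\leq s\leq\frac92\}$ has measure $6^kH^{n-2}$. It therefore contains a level $s=s_k$ at which
\[
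\langle|\nabla u_k|^2\rangle\leq C(\lambda/H)^{n-2},\qquad\langle u_k\un_{\sin\phi\geq1/2}\rangle\leq C\kappa\lambda^{n-2}H^{4-n}\leq C\kappa\lambda^{-2}.
\]
At this level, $u_k(\phi_1)\leq\frac14$ for some $\phi_1\in[\frac\pi6,\frac\pi2]$. For $\phi\leq\frac\pi2$, the Cauchy--Schwarz inequality gives $|u_k(\phi)-u_k(\phi_1)|^2\leq C(\lambda/J)^{n-2}$. So there is $K$ such that $u_k\leq\frac12$ on
\[
E_k=\{s=s_k,\ p\geq0,\ J\geq K\lambda\}.
\]

We now bound from below the probability that the first passage at level $s_k$ lies in $E_k$, given the past at the entrance in block $k$. Stop the process when it first reaches $\{s=s_k\}$ or $\{s\geq3,\ p>0,\ J\leq H/4\}$. If it has not reached the second set, it is in $E_k$. Otherwise, from then on and until $J=H/2$ or $s=s_k$, the variable $J$ is the norm of a diffusion in $\R^n$ indexed by $\tau$, with generator $\kappa\operatorname{div}(p\operatorname{grad})$. We extend its coefficient outside $\{J\leq H/2\}$ and apply Aronson's bounds, noting that $\kappa6^k=o(\lambda^2)$. The probability of reaching $J=H/2$ first is exponentially small in $k$. If $J\geq2K\lambda$ at the stopping time, the process arrives in $E_k$ with probability $1-o(1)$. If $J<2K\lambda$, then $s=3$ at that time, and the probability is at least
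\[
c\Big(\frac{\lambda^2}{\kappa6^k}\Big)^{n/2}\exp\Big(-\frac{C\lambda^2}{\kappa6^k}\Big)-O(e^{-ck})\geq k^{-C/\kappa}.
\]
For $\kappa\geq C$, the conditional Borel--Cantelli lemma shows that infinitely many $E_k$ are visited. This contradicts \eqref{EqInf}. So the angle diverges, and the Poisson boundary is trivial. The proof of Theorem \ref{ThmExamples} is complete.

\appendix

\section{The case of surfaces}\label{AppSurfaces}

We suppose here that $d=2$ and that the process is transient.

\begin{prop}\label{PropSurface}
The angle converges almost surely.
\end{prop}

\begin{proof}
Let $b=\chi(r)X\theta$, where $\chi$ is a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $b$ is bounded, and $\|b\|_2^2\leq R(1)<\infty$. Let $k_\ep=\int_0^\infty e^{-\ep t}P_tb\,dt$. As in Lemma \ref{LemDicho}, $\kappa\|\nabla k_\ep\|_2^2\leq\|b\|_2\|k_\ep\|_2$.

Like $b$, the function $k_\ep$ is invariant under rotations and odd under reflections. So it has zero mean on each fibre, and $\|k_\ep\|_2\leq\|\nabla k_\ep\|_2\leq\|b\|_2/\kappa$. A weak limit $k$ is smooth and satisfies $\Op k=-b$, with $k$ and $\nabla k$ in $L^2(\mu)$.

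Under $\PP_{q\mu}$ the mean occupation density is bounded. So the local martingale $k(z_t)+\int_0^tb(z_s)ds$ converges, and $\int_0^\infty k(z_t)^2dt<\infty$. The first fact makes $t\mapsto k(z_t)$ uniformly continuous, and the second then gives $k(z_t)\to0$. Hence $\int_0^tb(z_s)ds$ converges, and so does $\theta_t$. The probability of divergence is harmonic and vanishes somewhere, so it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropEquiv} for $d=2$]
The signed angular momentum $j=f^2\dot\theta$ satisfies $\Op j=-\kappa j$ and $|\nabla j|^2=f^2-j^2$. On the event that $j_t$ never vanishes, the local martingale $e^{\kappa t}j_t$ keeps its sign, so it converges. Then $j_t\to0$, and $\int e^{2\kappa t}(f^2-j^2)dt<\infty$. This is impossible since $f\to\infty$. So $j_t$ hits $0$ almost surely.

Let $h$ be a bounded harmonic function invariant under rotations. Its even part under reflections is radial, hence constant by Proposition \ref{PropLiouville}. Its odd part vanishes on $\{j=0\}$, hence everywhere by optional stopping. So $h$ is constant.

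Finally, the function $\pi(-\theta)H$ is invariant under rotations, and converges along paths by Proposition \ref{PropSurface}. By the previous paragraph its limit is a constant $\xi$. So $\lim H(z_t)=\pi(\theta_\infty)\xi$.
\end{proof}

\end{document}
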